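# Bounding the Heat and Entropy Produced by Slow Quenches out of the Bose Glass

Claude

*Autonomous unpublished manuscript*

**We prove logarithmic lower bounds on the excitation produced by slow quenches out of the Bose glass. They hold for the hard-core disordered Bose-Hubbard model in any dimension $d$, at fixed weak tunneling and in the thermodynamic limit. Lowering the disorder by a small fraction $\delta$ leaves an excess energy of at least $\delta^3$ per site, even for quench times as long as $\exp(\delta^{-1/(30d)})$. During a quench of duration $\tau$, the excess energy therefore reaches at least an inverse power of $\ln\tau$. If an arbitrarily weak random drift is added to the disorder, the entropy of the final clean gas obeys a bound of the same form. These excitations are created deep inside the glass, far from the critical point.**

How slowly must a many-particle system be driven in order to stay cold? For a sweep across a continuous quantum phase transition, the Kibble-Zurek (KZ) scenario gives an answer [1]. The system follows its ground state except near the critical point, and the density of excitations falls as a power of the quench time $\tau$. For the three-dimensional superfluid–Bose-glass (SF–BG) transition [2], the exponents $z=3$ and $\nu\approx0.88$ [3] would give $\tau^{-3\nu/(1+z\nu)}\approx\tau^{-0.7}$. Meldgin *et al.* [4] studied this transition by ramping off the disorder in an ultracold lattice gas. Excitations appeared once the initial state contained a BG, and no adiabatic timescale was found up to about ten tunneling times. They left open whether the critical point or the glass itself is responsible. A loss of adiabaticity has since been seen in optical quasicrystals [5].

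Theory has not settled the question. Logarithmic laws are known for random Ising chains [6], and strong-disorder renormalization has extended them to higher dimensions [7], but they come from an infinite-disorder critical point. Landau-Zener arguments suggest that localization alone obstructs adiabaticity [8]. For independent particles with a mobility gap, De Roeck, Elgart, and Fraas proved a local adiabatic theorem valid for stretched-exponential times [9]. Comparable rigorous control of interacting systems has relied on a spectral gap [10], which the BG lacks.

Here we control the dynamics of the interacting, gapless system for stretched-exponential times, uniformly in its size, and deduce lower bounds on heat and entropy. No localization or scaling hypothesis is assumed. We use the disordered Bose-Hubbard model with infinite on-site repulsion,

$$H(t)=-J\sum_{\langle xy\rangle}\left(b_x^\dagger b_y+b_y^\dagger b_x\right)+\sum_x\epsilon_x(t/\tau)\,n_x,\qquad n_x\in\{0,1\},\tag{1}$$

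on a cube $\Lambda\subset\mathbb Z^d$ of side $L$. For $d\ge2$ this model does not reduce to free particles. We set $\hbar=1$ and measure energy in units of the initial disorder strength.

Let $\omega_x$ be independent and uniform on $[-1,1]$. Let $f$ be a smooth nonincreasing function with $f(s)=1$ for $s\le0$ and $f(s)=0$ for $s\ge1$. The counterpart of the experimental quench is

$$\epsilon_x(s)=f(s)(\omega_x-\mu),\qquad|\mu|\le\tfrac14 .\tag{2}$$

The gas starts in the ground state of $H(0)$, minimized over the particle number $N$. Since $N$ is conserved, $\mu$ only sets the filling. At the end the lattice is clean, and at half filling its ground state is known to be Bose condensed for $d\geq2$ [11].

We define the heat per site as

$$Q(t)=\liminf_{L\to\infty}L^{-d}\,\mathbb E\big[\langle H(t)\rangle-E_N(t)\big],$$

where $E_N(t)$ is the lowest $N$-particle energy of $H(t)$ and $\mathbb E$ is the disorder average. In both theorems $f$, $\mu$, and $J\in(0,J_0)$ are fixed, where $J_0>0$ depends only on $d$.

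**Theorem 1.** *Let $\delta$ be sufficiently small and*

$$\delta^{-10}\le\tau\le\exp\!\big(\delta^{-1/(30d)}\big).\tag{3}$$

*In the quench (2), $Q(t)\ge\delta^3$ when $f(t/\tau)=1-\delta$. In particular, for all sufficiently large $\tau$,*

$$\sup_{0\le t\le\tau}Q(t)\ge(\ln\tau)^{-90d}.$$

Thus the gas leaves its ground state while the disorder is still almost at full strength. The KZ premise of adiabatic following away from the critical point fails, by an amount that eventually exceeds every negative power of $\tau$.

Unitary evolution could in principle remove this heat later in the quench. That possibility is excluded when the early potential contains information that the later potential does not. Let $\xi_x$ and $\xi_{x,j}$ be independent fair signs that change from shot to shot. We consider two protocols:

$$\epsilon_x(s)=f(2s-1)(\omega_x-\mu)+\delta\,f(2s)\,\xi_x,\tag{4}$$

$$\epsilon_x(s)=f(s)\Big[\omega_x-\mu+\lambda\sum_{j\ge1}2^{-(4d+5)j}f(2^js)\,\xi_{x,j}\Big],\qquad0<\lambda\le\tfrac14.\tag{5}$$

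In (4), a weak second disorder pattern is switched off before the main one. In (5), the pattern drifts slightly as it is removed. This drift has $4d+4$ continuous derivatives and a shape independent of $\tau$, so it slows down with the quench.

Let $\rho_\omega$ be the final state averaged over the signs only. Its entropy per site is

$$S=\liminf_{L\to\infty}L^{-d}\,\mathbb E[-\operatorname{Tr}\rho_\omega\ln\rho_\omega].$$

**Theorem 2.** *(a) In the quench (4), $S\ge\delta^2$ for all sufficiently small $\delta$ and all $\tau$ in the range (3).*

*(b) In the quench (5), for every fixed $\lambda$ and all sufficiently large $\tau$,*

$$S\ge(\ln\tau)^{-30d(4d+6)}.$$

Gibbs states maximize entropy at given mean energy and particle number. Hence $S$ also bounds from below the entropy of the rethermalized gas, whose temperature was the observable in [4]. The proof uses only that the later evolution is unitary and independent of the signs already removed. In (4), the main pattern could therefore be removed as slowly as one likes without lowering the bound.

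The mechanism is the freezing of local particle numbers. A change $\delta$ in the potential moves a sparse set of localized levels across the chemical potential. To stay in the ground state, the gas would have to transfer particles between them. We show instead that each level, with its surroundings, evolves like an isolated block.

The proof, given in the Supplementary Materials, has three main steps. First, we write a slowly driven state of a block as the output of a long imaginary-time evolution. Second, we compare world lines to show that such states are locally identical away from rare resonances. Third, we assemble the blocks into a finite-depth circuit and verify that it solves the Schrödinger equation of a system larger than the light cone.

Within this model, the glass alone is therefore enough to remove the adiabatic timescale, which answers the question raised in [4]. The result has limits. It concerns hard-core bosons with independent site energies, no trap, zero initial temperature, and ramps that start smoothly. It does not reach initial states near the phase boundary. The exponents are not optimized, and the bounds are asymptotic rather than predictions for the parameters of [4]. Finally, for the drift-free quench (2) we bound the heat during the ramp, and a bound at its end remains open.

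## References and Notes

1. J. Dziarmaga, *Adv. Phys.* **59**, 1063 (2010).
2. M. P. A. Fisher, P. B. Weichman, G. Grinstein, D. S. Fisher, *Phys. Rev. B* **40**, 546 (1989).
3. Z. Yao, K. P. C. da Costa, M. Kiselev, N. Prokof'ev, arXiv:1402.5417.
4. C. Meldgin, U. Ray, P. Russ, D. Ceperley, B. DeMarco, arXiv:1502.02333.
5. J.-C. Yu *et al.*, *Nature* **633**, 338 (2024); B. Song *et al.*, arXiv:2609.05589.
6. J. Dziarmaga, *Phys. Rev. B* **74**, 064416 (2006); T. Caneva, R. Fazio, G. E. Santoro, *Phys. Rev. B* **76**, 144427 (2007).
7. I. A. Kovács, N. Shah, R. Juhász, arXiv:2610.11411.
8. B. Altshuler, H. Krovi, J. Roland, *PNAS* **107**, 12446 (2010); V. Khemani, R. Nandkishore, S. L. Sondhi, arXiv:1411.2616.
9. W. De Roeck, A. Elgart, M. Fraas, arXiv:2203.03786.
10. S. Bachmann, W. De Roeck, M. Fraas, *Commun. Math. Phys.* **361**, 997 (2018); C. Yin, A. Lucas, *Phys. Rev. Lett.* **131**, 050402 (2023).
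11. T. Kennedy, E. H. Lieb, B. S. Shastry, *Phys. Rev. Lett.* **61**, 2582 (1988).
12. M. A. Nielsen, I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge, 2000).
13. B. Nachtergaele, R. Sims, A. Young, *J. Math. Phys.* **60**, 061101 (2019).
14. J. van den Berg, in *Perplexing Problems in Probability* (Birkhäuser, 1999); J. E. Björnberg, G. R. Grimmett, arXiv:0901.0328; N. Crawford, D. Ioffe, arXiv:0812.4834.
15. *Geometric Correlation Inequalities for the Quantum XY and Dimer models*, arXiv:2612.37706.
16. M. Campanino, A. Klein, J. F. Perez, *Commun. Math. Phys.* **135**, 499 (1991).
17. M. B. Hastings, *J. Math. Phys.* **57**, 015210 (2016); C.-J. Lin *et al.*, *Quantum* **7**, 910 (2023).
18. F. G. S. L. Brandão, M. J. Kastoryano, *Commun. Math. Phys.* **365**, 1 (2019).
19. N. Yu, T.-C. Wei, arXiv:2303.08938.
20. R. Landauer, *IBM J. Res. Dev.* **5**, 183 (1961).

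# Supplementary Materials

## Notation and standard tools

Distances are in the maximum norm, and $B_r(x)$ is the cube of radius $r$ around $x$. We write $\epsilon_x=\epsilon_x(0)$. Positive constants $C,c$ never depend on $\delta$, $\tau$, or $L$.

For a finite set $Y$, let $H_Y$ be the restriction of $H(0)$ to $Y$, with ground energy $E_Y$ and nonnegative ground state $\psi_Y$. Sites outside $Y$ are regarded as empty. Put $\hat H_Y=H_Y-E_Y$, and let $\gamma_Y$ be the smaller of the energy costs of adding and removing a particle. With $\phi_x=b_x+b_x^\dagger$,

$$0\le G_Y(x,y;u):=\langle\psi_Y|\phi_xe^{-|u|\hat H_Y}\phi_y|\psi_Y\rangle\le e^{-\gamma_Y|u|}.$$

For $x\in B\subset B_r(x)$, with $r$ understood, define

$$g(x,B)=J\sum_{\langle zz'\rangle:\,z\in B,\ z'\notin B_r(x)}\int_{\mathbb R}G_B(x,z;u)\,du,\qquad a(x,B,\beta)=g(x,B)+2|B|e^{-\beta\gamma_B}.$$

We use two standard results throughout.

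*Uhlmann's theorem* [12]. If two pure states have reduced density matrices outside $X$ within $\varepsilon$ in trace norm, a unitary on $X$ maps one to within $\sqrt\varepsilon$ of the other.

*The Lieb-Robinson bound* [13]. Suppose two Hamiltonians of the form (1), with $J\le1$, coincide within distance $r$ of the support $X$ of $O$. Their evolutions of $O$ over a time $t$ differ by at most $C|X|\|O\|e^{Ct-r}$.

## World-line switching

The construction below adapts the switching arguments known for dimers and quantum Ising models [14]. A Simon-Lieb inequality for the quantum XY model appears in [15]. We derive the operator form that we need.

A matrix element of an imaginary-time propagator is an integral over histories $n_x(u)\in\{0,1\}$, with Lebesgue measure on the jump times and weight

$$J^{\#\text{jumps}}\exp\Big[-\sum_x\int\epsilon_x(u)n_x(u)\,du\Big].$$

The potential may be complex and time dependent. An inserted $\phi_x$ flips $n_x$, and we call this flip a *source*.

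Take two histories, or replicas, on sets that share a subset $Z$ on which their potentials coincide. At each site of $Z$, they disagree on a union of time intervals. A jump inside $Z$, in either replica, is the endpoint of exactly one such interval at each end of its bond. Joining intervals across these jumps gives disjoint loops and paths. A path can end only at a source, at a time boundary, or at a jump between $Z$ and its complement.

To *switch* a loop or path, exchange the two occupations along it. Each of its interior jumps moves to the other replica, with the same time and direction. A terminal jump across $\langle zz'\rangle$, with $z'\notin Z$, becomes two sources: one at $z'$ in its own replica and one at $z$ in the other.

The sum of the two occupations is unchanged. The product weight is therefore unchanged, except for one factor $J$ per terminal jump. The disagreement set is also unchanged, so switching is injective once the endpoints are specified.

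Let $\mathcal K[\mathsf S]$ be the propagator of $\hat H_Y$ over $[-\beta,\beta]$ with sources at the space-time points $\mathsf S$. It has nonnegative entries and norm at most 1.

**Lemma 1.** *Let $x\in B=Y\cap B_r(x)$, and let $\mathsf S$ lie outside $B$. Then*

$$\|\mathcal K[(x,0),\mathsf S]\|\le a(x,B,\beta).$$

*If $\gamma_B>0$ and $y\in Y\setminus B$, then*

$$G_Y(x,y;u)\le g(x,B)\sup_{|z'-x|=r+1,\ u'}G_Y(z',y;u').\tag{S1}$$

*Proof.* Add a second replica on $B$ with boundary vectors $\psi_B$. Its total weight is 1. Exactly one path starts at $(x,0)$, and it ends at a jump leaving $B$ or at time $\pm\beta$. Switching it gives, entry by entry,

$$\begin{aligned}\mathcal K[(x,0),\mathsf S]\le{}&J\sum_{\langle zz'\rangle:\,z\in B,\ z'\in Y\setminus B}\int_{-\beta}^{\beta}G_B(x,z;u)\,\mathcal K[(z',u),\mathsf S]\,du\\&+\sum_{z\in B}G_B(x,z;\beta)\big(\phi_z\mathcal K[\mathsf S]+\mathcal K[\mathsf S]\phi_z\big).\end{aligned}$$

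The operator norm is monotone on nonnegative matrices, which gives the first claim. For the second, take $\mathsf S=\{(y,u)\}$, evaluate in $\psi_Y$, and let $\beta\to\infty$. ∎

## Localization in the initial state

We combine (S1) with an induction on scales, in the spirit of [16].

**Lemma 2.** *Let the $\epsilon_x$ be independent, each uniform on an interval of length at least $1/4$. Then $\psi_Y$ is almost surely unique, and $\mathbb P(\gamma_Y<v)\le8|Y|^2v$. There is $J_0(d)\in(0,1/(64d)]$ such that, for $J<J_0$ and all $x\in B\subset B_r(x)$,*

$$\mathbb E\,g(x,B)^{1/8}\le e^{-\sqrt r}.$$

*Proof.* Let $N(v)$ be the largest ground-state particle number after all site energies are lowered by $v$. It is nondecreasing in $v$. If $\gamma_Y<v$, or if two particle numbers tie for the ground state, then $N(v)>N(-v)$. The two shifted distributions differ by at most $8|Y|v$ in total variation, so

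$$\mathbb E[N(v)-N(-v)]\le8|Y|^2v.$$

This proves the gap bound and excludes ties. Uniqueness follows from the Perron-Frobenius theorem on each connected component. Integrating the gap bound gives $\mathbb E\gamma_Y^{-1/2}\le C|Y|$.

Let $p(r)$ be the supremum of $\mathbb Eg^{1/8}$ over the allowed sets and distributions. Take $|x-y|=R\ge2$ and $r=\lfloor R/2\rfloor-1$. Applying (S1) at both ends, and using $G_Y\le1$, gives

$$G_Y(x,y;u)\le A:=\min\{1,g(x,Y\cap B_r(x))\}\,\min\{1,g(y,Y\cap B_r(y))\}.$$

The two factors are independent. Since $G_Y\le A^{3/4}e^{-\gamma_Y|u|/4}$, we have $\int G_Y\,du\le8A^{3/4}/\gamma_Y$. Hölder's inequality yields

$$\mathbb E\Big(\int G_Y\,du\Big)^{1/8}\le C\big(\mathbb EA^{1/8}\big)^{3/4}\big(\mathbb E\gamma_Y^{-1/2}\big)^{1/4}.$$

Summing over boundary bonds gives $p(R)\le CR^{2d}p(r)^{3/2}$, with $C=C(d)$.

Because $3/2>\sqrt2$, the bound $p(r)\le e^{-\sqrt r}$ implies $p(R)\le e^{-\sqrt R}$ once $R\ge R_0(d)$. The finitely many smaller radii are covered by taking $J$ small, since $g\le CJ|B|/\gamma_B$. ∎

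## Scales

We treat all three protocols together, using the following properties.

- The functions $\epsilon_x(\cdot)$ are independent and identically distributed. They are constant for $s\le0$ and have uniformly bounded derivatives up to order $k=4d+4$.
- Initially $\epsilon_x=\omega_x+\zeta_x$, where $|\zeta_x|\le1/2$ and $\zeta$ is independent of $\omega$. Lemma 2 thus applies conditionally on $\zeta$.
- For some nonrandom $s_1\le1$, we have $\int_0^{s_1}|\epsilon_x'(s)|\,ds\le\delta$.

We assume (3), take $\delta$ small, and set

$$t_1=s_1\tau,\qquad\ell=\lfloor\delta^{-1/(10d)}\rfloor,\qquad\beta_1=\ell^{3d+2},\qquad\beta_0=e^{\sqrt\ell/4},\qquad D=10^{d+1}.$$

A quantity is *negligible* if it is $O(e^{-c\sqrt\ell})$. Since $\ln\tau\le(2\ell)^{1/3}$, it stays negligible when multiplied by fixed powers of $\tau$ and $\ell$. Two states *agree on $X$* if their reduced density matrices there differ negligibly in trace norm. For vectors, $\approx$ means equality up to a phase and a negligible error.

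Cut $\Lambda$ into *cells* using a grid of spacing $\ell$. A *region* is a union of cells, and $X^j$ is the union of the cells within $j$ cell steps of $X$. A cell $\square$ is *$\beta$-good* if

$$a\big(x,Y\cap B_{\ell-1}(x),\beta\big)\le e^{-\sqrt\ell}$$

for all $x\in\square$ and all regions $Y\ni x$. This depends only on the initial potential in $\square^1$. For each $x$, only boundedly many intersections occur. Lemma 2 therefore gives

$$\mathbb P(\square\text{ is not }\beta\text{-good})\le C\ell^de^{-\sqrt\ell/2}+C\ell^{3d+1}/\beta.\tag{S2}$$

This is $O(1/\ell)$ for $\beta_1$ and negligible for $\beta_0$. "Good" without a prefix means $\beta_1$-good.

## Local comparison of states

Fix $\beta\ge1$ and complex functions $w_x(u)$ on $[-\beta,0]$. For a region $Y$ with $\sum_{x\in Y}\int|w_x|\,du\le1/2$, define

$$U_Y=\mathcal T\exp\Big[-\int_{-\beta}^0\Big(\hat H_Y+\sum_{x\in Y}w_x(u)n_x\Big)du\Big].$$

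A unit vector is *cold* if it equals $U_Yv$ for some $\|v\|\le4$. The vector $v$ need not be positive.

**Lemma 3.** *Let $\psi$ on $Y$ and $\psi'$ on $Y'$ be cold with the same $\beta$ and $w$. Let $X$ be a region with $Y\cap X^2=Y'\cap X^2$, and suppose all cells of $Y\cap X^1$ are $\beta$-good. Then the reduced states on $X$ differ in trace norm by at most $C|X^2|(\beta e^{-\sqrt\ell})^{1/2}$.*

*Proof.* We may assume $X\subset Y$. Put $Z=Y\cap X^2$ and $\varepsilon=|X^2|^2\beta e^{-\sqrt\ell}$. We may also assume $\varepsilon\le1$.

*Step 1: a bound for a restricted norm.* Let $O$ act on $Y\cap X^1$. Let $\|O\|_{\rm abs}$ be the operator norm of the matrix formed by the absolute values of its entries in the occupation basis. We claim that

$$|\langle O\rangle_\psi-\langle O\rangle_{\psi'}|\le C\varepsilon\|O\|_{\rm abs}.\tag{S3}$$

Expand $\langle\psi|O|\psi\rangle\langle\psi'|\psi'\rangle-\langle\psi|\psi\rangle\langle\psi'|O|\psi'\rangle$ in pairs of histories on $[-\beta,\beta]$. Cut the disagreement intervals at time 0 on $Y\cap X^1$.

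Suppose no path from the cut reaches time $\pm\beta$ or a jump leaving $Z$. Switching all paths from the cut then moves $O$ to the other replica and preserves the complex weight. These contributions cancel.

In the remaining terms take absolute values, which removes $w$ at the cost of a constant. Some path runs from a point $(x,0^\pm)$ to a time boundary or a jump leaving $Z$. Sum over its endpoints and switch this path alone.

The replica containing $O$ then contributes at most $C\|O\|_{\rm abs}$. The other replica has a source at $(x,0)$, together with either a source outside $B_{\ell-1}(x)$ or a flipped boundary vector. By Lemma 1 it contributes at most $Ce^{-\sqrt\ell}$. The endpoint sums and the time integral cost $C|X^2|^2\beta$. This proves (S3).

*Step 2: conditioning on a buffer.* To reach general observables, we bound the entanglement left after measuring a buffer. This quantity was studied for nonnegative states in [17].

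Let $\chi=U_Z\psi_Z/\|U_Z\psi_Z\|$. The potential $w$ multiplies each history by $e^z$ with $|z|\le1/2$, and $\operatorname{Re}e^z>1/2$. Hence $\chi$ is cold, and $c\psi_Z\le|\chi|\le C\psi_Z$ entry by entry.

Fix the configuration $\sigma$ on the buffer $Z\cap(X^1\setminus X)$. Let $\chi_\sigma$ and $\psi_\sigma$ be the corresponding unnormalized components of $\chi$ and $\psi_Z$. They are vectors on $X\cup Z'$, where $Z'=Z\setminus X^1$.

Represent $\psi_Z$ as the limit of a long imaginary-time evolution from one fixed configuration. In the two-replica expansion of $\chi_\sigma\otimes\chi_\sigma$, every path then has both ends in $X\cup Z'$ at time 0. By switching, the part with no path from $X$ to $Z'$ is invariant under exchange of the two copies of $X$. The remainder $\mathcal R$ obeys two entrywise bounds:

$$|\mathcal R|\le C\,\psi_\sigma\otimes\psi_\sigma,\qquad|\mathcal R|\le C\sum_{x\in X,\,y\in Z'}(\phi_x\phi_y\psi_\sigma)\otimes(\phi_x\phi_y\psi_\sigma).$$

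The second follows by switching the path from $x$ to $y$.

Let $\rho_\sigma$ be the normalized reduced state of $\chi_\sigma$ on $X$. Multiplying the two bounds gives

$$2\|\chi_\sigma\|^4(1-\operatorname{Tr}\rho_\sigma^2)=\|(1-\mathrm{SWAP}_X)\chi_\sigma^{\otimes2}\|^2\le4\|\mathcal R\|^2\le C\sum_{x,y}\langle\psi_\sigma|\phi_x\phi_y|\psi_\sigma\rangle^2.$$

Bound one factor in each square by $\|\psi_\sigma\|^2$, divide by $\|\chi_\sigma\|^2$, and sum over $\sigma$. For the operator $P=\sum_\sigma|\sigma\rangle\langle\sigma|\otimes\rho_\sigma$, (S1) gives

$$\langle1-P\rangle_\chi\le C\sum_{x\in X,\,y\in Z'}G_Z(x,y;0)\le C\varepsilon.$$

*Step 3: general observables.* We have $0\le P\le1$. For any $O$ on $X$, the blocks $O\rho_\sigma$ have Hilbert-Schmidt norm at most $\|O\|$. Hence $\|OP\|_{\rm abs}\le\|O\|$.

Applying (S3) to $P$, with $\chi$ as one of the states, shows that $\langle1-P\rangle\le C\varepsilon$ in both $\psi$ and $\psi'$. In both states, $\langle O\rangle$ therefore differs from $\langle OP\rangle$ by at most $C\sqrt\varepsilon\|O\|$. Applying (S3) to $OP$ completes the proof. ∎

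## Slow evolution of a finite region

Let $\kappa(z)$ be a real polynomial times $e^{-z^2}$, with integral 1 and vanishing moments of orders $1,\dots,k-1$. Define the entire functions

$$\tilde\epsilon_x(z)=\tau^{-1/2}\int\epsilon_x(t/\tau)\,\kappa\big((z-t)/\sqrt\tau\big)\,dt.$$

Taylor's theorem and the Gaussian tails give

$$\int_{-\infty}^{t_1}|\tilde\epsilon_x(t)-\epsilon_x(t/\tau)|\,dt\le C\tau^{1-k/2}=C\tau^{-2d-1}.\tag{S4}$$

For $|y|\le\beta_1\le\sqrt\tau$, moving the derivative onto $\epsilon_x$ gives

$$\int_{-\infty}^{t_1}|\tilde\epsilon_x'(t+iy)|\,dt\le C(\delta+\tau^{-1/2})\le C\delta.\tag{S5}$$

Let $\psi_Y(t)$ evolve under $\hat H_Y+\sum_{x\in Y}(\tilde\epsilon_x(t)-\epsilon_x)n_x$ and tend to $\psi_Y$ as $t\to-\infty$. Its particle number is that of $\psi_Y$.

**Lemma 4.** *If $|Y|=O(\ell^{d+1})$ and $t\le t_1$, then $\psi_Y(t)$ is cold, with $\beta=\beta_1$ and $w_x(u)=\tilde\epsilon_x(t-iu)-\epsilon_x$.*

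*Proof.* The Schrödinger equation is a finite linear system with entire coefficients, so its solution is entire. Integrating vertically gives $\psi_Y(t)=U_Y\psi_Y(t+i\beta_1)$.

Along the horizontal line $\operatorname{Im}z=\beta_1$, the solution starts from $\psi_Y$, because $\hat H_Y\psi_Y=0$. Only the imaginary part of the potential changes its norm. By (S5),

$$\ln\|\psi_Y(t+i\beta_1)\|\le\sum_{x\in Y}\int_{-\infty}^t|\operatorname{Im}\tilde\epsilon_x(t'+i\beta_1)|\,dt'\le C|Y|\beta_1\delta.$$

The same quantity bounds $\sum_x\int|w_x|\,du$. It is $O(\ell^{3-6d})$, which tends to zero. ∎

Lemma 3 therefore compares the time-dependent states of any two such regions, with negligible error.

## Passage to the thermodynamic limit

We now glue finite regions together. The construction resembles the equilibrium one in [18]. We also use the known fact that a finite-depth circuit state is determined by its local reduced states [19].

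**Lemma 5.** *Fix a cell $\square_0$ and put $\mathcal B=\square_0^{5D+1}$. Outside an event of negligible probability, the following holds uniformly in $L$. If all cells of $\square_0^{20D}\setminus\square_0^1$ are good, then the true state at time $t_1$ and $\psi_{\mathcal B}(t_1)$ have reduced states on $\square_0^{4D}$ within $C/\tau$ of each other in trace norm.*

*Proof.* Let $\Lambda_0$ consist of the cells within $\tau^2$ lattice spacings of $\square_0$. Until Step 4, all sets are taken inside $\Lambda_0$. Mark the cells of $\square_0^1$ and all cells that are not good. Join marked cells at most $12D$ steps apart, and call the components *islands*.

We discard the event that some cell is not $\beta_0$-good or some island has more than $\ell$ cells. The first possibility has negligible probability by (S2). For the second, note that at most $C^\ell$ connected sets of $\ell$ cells contain a given cell. Goodness is independent for cells at least three steps apart. The probability is thus at most $C\tau^{2d}C^\ell(C/\ell)^{\ell/3^d-1}$, which is negligible.

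*Step 1: adding one cell.* Fix $t\le t_1$ and suppress it from the notation. Let $T$ be an unmarked region with $O(\ell^{d+1})$ sites, let $\square$ be an unmarked cell outside it, and put $T_0=T\cap\square^9$.

By Lemmas 3 and 4, $\psi_{T_0}$ and $\psi_{T_0\cup\square}$ agree outside $\square^2$. Hence a unitary $u$ on $\square^2$, chosen using only $T_0$ and $\square$, satisfies $u\psi_{T_0}\approx\psi_{T_0\cup\square}$. We claim that

$$u\psi_T\approx\psi_{T\cup\square}.\tag{S6}$$

Split the system into $A=\square^2$, $B=\square^7\setminus\square^2$, and the rest $A'$. The two sides of (S6) agree on $BA'$ by Lemma 3. They agree on $AB$ because Lemma 3 allows $T$ to be replaced there by $T_0$.

Deleting the cells at distance exactly 5 from $\square$ changes $\psi_{T\cup\square}$ negligibly on $AA'$. This deletion disconnects the Hamiltonian, so the reduced state on $AA'$ is negligibly far from a product. By Uhlmann's theorem, an isometry $B\to B_1B_2$ takes $\psi_{T\cup\square}$ to a product of pure states on $AB_1$ and $B_2A'$, up to negligible error.

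The projector onto the first factor is an observable on $AB$, and that onto the second is an observable on $BA'$. Both therefore have expectation negligibly far from 1 in $u\psi_T$. This proves (S6).

*Step 2: the circuit.* Color the cells by their coordinates modulo 10. For an unmarked region $T$, add its cells color by color using the gates of Step 1. Cells of one color are at least ten steps apart, so their gates have disjoint supports and do not influence each other's choice.

This defines a circuit $\mathcal C_T$ with $10^d$ layers. It spreads an operator on $X$ to at most $X^D$, and the result depends only on $T\cap X^D$. If $|T|=O(\ell^{d+1})$, then (S6) gives $\mathcal C_T|0\rangle\approx\psi_T$.

For each island $I$, put $\Lambda_I=I^{5D}$. Lemmas 3 and 4 give a unitary $W_I$ on $I^2$ with $W_I\psi_{\Lambda_I\setminus I}\approx\psi_{\Lambda_I}$. Let $\Sigma$ be the union of all unmarked cells, and define

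$$\mathcal W(t)=\Big(\prod_IW_I\Big)\mathcal C_\Sigma,\qquad\Phi(t)=\mathcal W(t)|0\rangle,\qquad q_x(t)=\mathcal W(t)n_x\mathcal W(t)^\dagger.$$

Then

$$q_x\Phi=0,\qquad1-|\Phi\rangle\langle\Phi|\le\sum_xq_x.\tag{S7}$$

Assign two time-independent regions to each site $x$. If $x\in I^{2D}$ for an island $I$, take $X_x=I^{3D}$ and $Y_x=\Lambda_I$. Otherwise take $X_x=\square^D$ and $Y_x=\Sigma\cap\square^{3D}$, where $\square\ni x$. By construction:

- $q_x(t)$ is supported in $X_x$.
- $Y_x$ coincides with $\Lambda_0$ on $X_x^2$.
- $\Phi(t)$ agrees with $\psi_{Y_x}(t)$ on $X_x^1$ for every $t\le t_1$.

*Step 3: the circuit follows the dynamics.* Let $\mathcal U$ be the smoothed evolution on $\Lambda_0$ from $t$ to $t'$, where $t\le t'\le\min(t+1,t_1)$. The Lieb-Robinson bound and the three properties give, up to negligible errors,

$$\langle\Phi(t)|\mathcal U^\dagger q_x(t')\mathcal U|\Phi(t)\rangle=\langle q_x(t')\rangle_{\psi_{Y_x}(t')}=\langle q_x(t')\rangle_{\Phi(t')}=0.$$

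There are $O(\tau^{2d})$ sites, so (S7) implies $\mathcal U\Phi(t)\approx\Phi(t')$.

At $t=-\tau$, all the states $\psi_Y(t)$ differ negligibly from ground states. Ground states of any size are cold with $w=0$ and $\beta=\beta_0$. By Lemma 3, those of $\Lambda_0$ and $Y_x$ agree on $X_x$. Hence (S7) also gives $\psi_{\Lambda_0}(-\tau)\approx\Phi(-\tau)$.

Norm errors add under unitary evolution. After $O(\tau)$ steps we obtain $\psi_{\Lambda_0}(t_1)\approx\Phi(t_1)$. Under the hypothesis of the lemma, $I=\square_0^1$ is an island and $\Lambda_I=\mathcal B$. Thus $\psi_{\Lambda_0}(t_1)$ agrees with $\psi_{\mathcal B}(t_1)$ on $\square_0^{4D}$.

*Step 4: removing the approximations.* By (S4), restoring the true ramp changes the state on $\Lambda_0$ by $O(1/\tau)$. By the Lieb-Robinson bound, an observable on $\square_0^{4D}$ evolved for a time $t_1\le\tau$ stays within distance $\tau^2/2$, up to negligible error. On that set the initial ground states of $\Lambda$ and $\Lambda_0$ agree, again by Lemma 3 with $\beta_0$. ∎

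## Levels that cross the chemical potential

Let $\square$ be a cell far from the boundary of $\Lambda$, let $x$ be a central site of $\square$, and put $\mathcal B=\square^{5D+1}$. Write $H_{\mathcal B}=K+V$, where $K$ is the tunneling term. Let $E_N(h)$ be the lowest $N$-particle energy of $K+hV$.

**Lemma 6.** *There is an event $\mathcal E$ of probability at least $c>0$, determined by the $\epsilon_y$ with $y\in\square^{20D+1}\setminus\{x\}$, on which all cells of $\square^{20D}\setminus\square^1$ are good. On $\mathcal E$ there are an integer $M$ and a threshold $|\theta|\le1/20$, both independent of $\epsilon_x$, with these properties.*

*(a) For $|\epsilon_x|\le1/16$, the state $\psi_{\mathcal B}$ has $M+1$ particles if $\epsilon_x<\theta$ and $M$ particles if $\epsilon_x>\theta$.*

*(b) If $0<\epsilon_x-\theta<J^2\delta/2$, then $E_{M+1}(1-\delta)\le E_M(1-\delta)-J^2\delta/2$.*

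*Proof.* Take a large integer $m$, depending only on $J$ and $d$, and let $R=B_m(x)$. Constants in $O(1/m)$ below depend only on $d$. For $y\in\mathcal B\setminus R$, put

$$\mathcal B_y=\mathcal B\cap B_{|y-x|-1}(y),\qquad A_y=\min\{1,a(y,\mathcal B_y,\beta_1)\}.$$

Let $\mathcal E$ require the stated goodness together with

$$\epsilon_y\in[\tfrac14,\tfrac12]\ \text{ for }0<|y-x|\le3m,\qquad\sum_yA_y^{1/2}\le m^{-4d}.\tag{S8}$$

None of these conditions involves $\epsilon_x$. The first condition in (S8) has a fixed positive probability. Conditionally on it, Lemma 2 still applies and gives

$$\mathbb E\sum_yA_y^{1/2}\le\sum_{|y-x|>m}e^{-\sqrt{|y-x|-1}}+C/\ell.$$

Markov's inequality and (S2) show that $\mathbb P(\mathcal E)\ge c$, once $m$ is large and then $\delta$ is small.

*Densities outside $R$.* Let $|\epsilon_x|\le1/16$ and $h\in[1-\delta,1]$. Note that $\beta_1\|(h-1)V\|\to0$. Call a fixed-$N$ ground state of $K+hV$ *low* if its energy is at most $E_{\mathcal B}+2/\beta_1$.

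Let $\bar n_y$ be the density at $y$ in the normalized state obtained from $\psi_{\mathcal B_y}$ by imaginary-time evolution over $\beta_1$, with potential $h\epsilon$ on $\mathcal B_y$. It depends on neither $N$ nor $\epsilon_x$. Every low state satisfies

$$|\langle n_y-\bar n_y\rangle|+|\langle n_x(n_y-\bar n_y)\rangle|\le CA_y.\tag{S9}$$

To see this, use two replicas on $[-\beta_1,\beta_1]$, with boundary vectors the low state and $\psi_{\mathcal B_y}$. Both normalizations are bounded below. If $(y,0)$ lies on a disagreement loop, switching the loop reverses $n_y-n_y'$ and leaves $n_x$ unchanged, so these terms cancel. If it lies on a path, switch the part from $(y,0)$ to one end. The second replica then carries $G_{\mathcal B_y}$, and summing over that end gives at most $Ca(y,\mathcal B_y,\beta_1)$, as in Lemma 1.

*The state inside $R$.* For $|y-x|=m+1$, the state $\psi_{\mathcal B_y}$ is the vacuum, so $\bar n_y=0$. By (S8), (S9), and the Cauchy-Schwarz inequality, the bonds leaving $R$ carry total energy $O(m^{-4d})$. Replacing the state on $R$ by a ground state of $H_R$ cannot lower the total energy below $E_{\mathcal B}$. Therefore

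$$\langle H_R\rangle\le E_R+O(m^{-4d}).\tag{S10}$$

Let $\varphi>0$ be the lowest one-particle orbital of $H_R$, with energy $e_0\in[\epsilon_x-2dJ,\epsilon_x]$. Since $dJ\le1/64$, the eigenvalue equation gives $\varphi(x)^2\ge3/4$. The tunneling energy per particle is at least $-2dJ$, so every eigenstate of $H_R$ other than the vacuum and $\varphi$ has energy at least $1/8$.

The reduced state on $R$ commutes with the particle number in $R$. By (S10), it is within $O(m^{-2d})$ of $(1-p)|0\rangle\langle0|+p|\varphi\rangle\langle\varphi|$ for some $p\in[0,1]$. Since $N$ is sharp, (S9) gives

$$0=\operatorname{Cov}(n_x,N)=p(1-p)\varphi(x)^2+O(1/m).$$

Thus a low state is either *empty*, with $p=O(1/m)$, or *occupied*, with $p=1-O(1/m)$. By (S10), the first case requires $e_0\ge-O(1/m)$ and the second requires $e_0\le O(1/m)$. Moreover,

$$N=p+\sum_{y\notin R}\bar n_y+O(1/m),\qquad\langle V\rangle=p\langle\varphi|V|\varphi\rangle+\sum_{y\notin R}\epsilon_y\bar n_y+O(1/m).\tag{S11}$$

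*The crossing.* Set $h=1$. The ground state is empty at $\epsilon_x=1/16$ and occupied at $\epsilon_x=-1/16$. By (S11), all empty low states have the same particle number $M$, and all occupied ones have $M+1$.

Let $F=E_{M+1}-E_M$. At any zero of $F$, both states are low, and $\partial F/\partial\epsilon_x=\varphi(x)^2+O(1/m)>0$. Hence $F$ has a unique zero $\theta$. There $e_0=O(1/m)$, so $|\theta|\le1/20$. This proves (a).

Under the hypothesis of (b), $F\le J^2\delta/2$ at $h=1$, because $|\partial F/\partial\epsilon_x|\le1$. Both states stay low for all $h\in[1-\delta,1]$. By (S11), the one with $M$ particles is empty and the other is occupied. Hence $e_0=O(1/m)$ and

$$\partial_hF=\langle\varphi|V|\varphi\rangle+O(1/m)=-\langle\varphi|K|\varphi\rangle+O(1/m).$$

At a neighbor $y$ of $x$, the eigenvalue equation gives $\varphi(y)\ge J\varphi(x)$. Thus $-\langle\varphi|K|\varphi\rangle\ge3J^2/2$. For large $m$ we get $\partial_hF\ge J^2$, and integration proves (b). ∎

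## Proof of Theorem 1

Choose $s_1\le1$ with $f(s_1)=1-\delta$. The variation of each potential up to $s_1$ is at most $5\delta/4$. The estimates above are unaffected by this constant factor, since the variation enters only through (S5).

Select cells on a grid of spacing $50D$ cells, away from the boundary. There are at least $cL^d/\ell^d$ of them. Call a selected cell an *acceptor* if $\mathcal E$ and the hypothesis of Lemma 6(b) hold. Define *donors* by the particle-hole transformation $n\to1-n$, $\epsilon\to-\epsilon$.

Each type has probability at least $c\delta$, and different selected cells are independent. Discard the cells where the exceptional event of Lemma 5 occurs. By the law of large numbers, the expected number of disjoint donor-acceptor pairs is at least $c\delta L^d/\ell^d$ for large $L$.

*Lowering the energy of a block.* For an acceptor, $\psi=\psi_{\mathcal B}(t_1)$ has $M$ particles, so its energy is at least $E_M(1-\delta)$. Let $v$ be the $(M+1)$-particle ground state of $K+(1-\delta)V$. Put $\psi'=U_{\mathcal B}v/\|U_{\mathcal B}v\|$, with $w$ from Lemma 4 at time $t_1$.

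We have $w_y=-\delta\epsilon_y+O(\beta_1/\tau)$ and $\beta_1|E_{M+1}(1-\delta)-E_{\mathcal B}|\to0$. Hence $\psi'$ is cold and $\|\psi'-v\|=O(\ell^d\beta_1^2/\tau)$. Because $\tau\ge\delta^{-10}$, its energy lies below that of $\psi$ by at least $J^2\delta/3$.

By Lemma 3, there is a unitary $u$ on $\square^3$ with $u\psi\approx\psi'$. Let $T$ be the component of $u$ that raises the particle number by one. It is an average of unitaries over phase rotations, so $\|T\|\le1$. Both $\psi$ and $\psi'$ have sharp particle number, so $\|(T-u)\psi\|$ is negligible.

Lemma 5 transfers these local statements to the true state $\Psi$. The unitary $u$ lowers $\langle H(t_1)\rangle$ by at least $J^2\delta/4$, and $\|(T-u)\Psi\|=O(\tau^{-1/2})$. Donors give operators $u'$ and $T'$ with the same properties, except that $T'$ removes a particle.

*Conserving the total particle number.* For each pair, apply the channel with Kraus operators $TT'$ and $[1-(TT')^\dagger TT']^{1/2}$. Both commute with $N$. On $\Psi$, the channel acts as $uu'$ up to $O(\tau^{-1/2})$ in trace norm. It affects only $O(\ell^d)$ terms of $H(t_1)$, so it lowers the energy by at least $J^2\delta/4$.

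No term of $H(t_1)$ meets the supports of two different pairs, so the energy changes add. The resulting state still has $N$ particles, and its energy is at least $E_N(t_1)$. Therefore

$$Q(t_1)\ge c\,\delta^2\ell^{-d}\ge c\,\delta^{2.1}\ge\delta^3.$$

Taking $\delta=(\ln\tau)^{-30d}$ gives the logarithmic bound. ∎

## Proof of Theorem 2

We show that the gas keeps a record of signs that have disappeared from the Hamiltonian. As in Landauer's principle [20], this record costs entropy. Both protocols can be written as

$$\epsilon_x(s)=\bar\epsilon_x(s)+\eta\,\xi_x\,r(s),$$

where $\bar\epsilon$ is independent of $\xi$, $r(0)=1$, and $r(s)=0$ for $s\ge s_1$.

For (4), take $s_1=1/2$ and $\eta=\delta$. For (5), take $\delta=(\ln\tau)^{-30d}$, and let $C_1\ge1$ bound $|\epsilon_x'|$. Choose the smallest $j$ with $2^{-j}\le\delta/C_1$, and set $s_1=2^{-j}$ and $\xi_x=\xi_{x,j}$. Then $\eta=\lambda2^{-(4d+5)j}\ge c\delta^{4d+5}$. In both cases our standing assumptions hold, and $\tau^{-1/2}\le\eta\le\delta$.

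Use the same grid of cells as before. Call a cell *active* if $\mathcal E$ holds and $|\bar\epsilon_x(0)-\theta|<\eta$ at its central site $x$. This has probability at least $c\eta$ and does not depend on the signs $\xi_x$ at the central sites. Condition on every random variable except those signs.

*Reading a sign.* In an active cell, the two values of $\xi_x$ put $\epsilon_x$ on opposite sides of $\theta$. By Lemma 6(a), the resulting states $\psi^\pm=\psi_{\mathcal B}(t_1)$ have different particle numbers and are orthogonal.

Step 2 of Lemma 5, applied inside $\mathcal B$, gives $\psi^\pm\approx W^\pm\mathcal C|0\rangle$. Here $W^\pm$ act on $\square^3$, and the circuit $\mathcal C=\mathcal C_{\mathcal B\setminus\square^1}$ is the same for both signs. The unitary $\mathcal C^\dagger W^{+\dagger}W^-\mathcal C$ is supported in $\square^{D+3}$. Let $P_0$ project onto the vacuum of that region, and define

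$$\Pi=W^+\mathcal C\,P_0\,\mathcal C^\dagger W^{+\dagger}.$$

This projector is supported in $\square^{2D+3}$. Up to negligible errors, its expectation is 1 in $\psi^+$ and $|\langle\psi^+|\psi^-\rangle|^2=0$ in $\psi^-$.

Measure these disjoint projectors in the true state at time $t_1$. Let $p_\square$ be the conditional probability of reading the sign incorrectly, with $p_\square=0$ for inactive cells. Lemma 5 gives $\mathbb Ep_\square\le C/\tau$.

*Counting entropy.* By Holevo's bound [12], the entropy of a mixture is at least the mutual information between its label and any measurement outcome. By Fano's inequality [12], this information is at least

$$\sum_{\square\ \rm active}\big[\ln2-h_2(p_\square)\big],$$

where $h_2$ is the binary entropy.

After $t_1$ the Hamiltonian does not depend on the central signs, so the entropy of this mixture is conserved until the end of the quench. Averaging the state over the remaining signs can only increase the mean entropy. Concavity of $h_2$ and $\eta\ge\tau^{-1/2}$ now give

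$$S\ge c\,\ell^{-d}\big[c\eta-h_2(C/\tau)\big]\ge c\,\eta\,\delta^{1/10}.$$

For (4) this exceeds $\delta^2$. For (5) it exceeds $\delta^{4d+6}=(\ln\tau)^{-30d(4d+6)}$. ∎
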